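\documentclass{amsart}
\usepackage{amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\cc{{\mathbb C}}\def\zz{{\mathbb Z}}\def\nn{{\mathbb N}}\def\pp{{\mathbb P}}
\def\F{{\mathcal F}}\def\m{{\mathfrak m}}\def\tR{\widetilde R}
\def\NS{\operatorname{NS}}\def\Cl{\operatorname{Cl}}
\def\BNef{\operatorname{BNef}}\def\Sym{\operatorname{Sym}}

\begin{document}
\title[Cox rings of K3 surfaces of Picard number four]{Generators and relations for the Cox rings of\\ Mori dream K3 surfaces of Picard number four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every complex K3 surface of Picard number four with finite automorphism group, we determine the number of minimal generators and of minimal relations of the Cox ring in each degree. In four of the $14$ families these numbers depend on the surface, and we describe exactly where they jump.
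\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
The Cox ring $R(X)$ of a complex projective K3 surface is finitely generated exactly when ${\rm Aut}(X)$ is finite \cite{AHL}. In Picard number four this means that $\NS(X)$ is one of Vinberg's lattices $V_1,\dots,V_{14}$ \cite{V}. We number them as in \cite{ACR}, and write $\F_i$ for the family of K3 surfaces with $\NS(X)\cong V_i$.

Building on \cite{ACL}, Artebani, Correa Deisler and Roulleau \cite{ACR} computed the degrees of a generating set of $R(X)$ for $i\ne14$. For $\F_{14}$ they found $71$ necessary degrees, without deciding whether these suffice. They left open the necessity of some degrees for $\F_{11}$ and $\F_{13}$, and the number of generators for $i=2,3,8,9,11,13,14$. Relations are given in \cite{AHL,ACR} for the very general surface in the six families $i=4,5,6,7,10,12$. We treat all the families, with no generality assumption.

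\begin{theorem}\label{main}
For any $X\in\F_i$, a minimal homogeneous presentation of $R(X)$ has the following size.
\[
\begin{array}{l|ccccccc}
i&1&2&3&4&5&6&7\\\hline
\text{generators}&15&23&10&7&7&9&8+\delta\\
\text{relations}&18&136&6&1&1&3&2+\delta\\[6pt]
i&8&9&10&11&12&13&14\\\hline
\text{generators}&8&10&8+\delta&21,\ 22,\ 22&8+\delta&24&72\\
\text{relations}&2&9&2+\delta&87,\ 98,\ 103&2+\delta&165&2149
\end{array}
\]
The variable entries are determined as follows, and all possibilities occur.
\begin{enumerate}
\item[$\F_7$:] $\delta\in\{0,1,2\}$ is the number of independent linear relations among the four planes which cut the quartic $X$ in two conics.
\item[$\F_{10}$:] $\delta=1$ if the four lines of the quartic $X$ are concurrent, and $\delta=0$ otherwise.
\item[$\F_{11}$:] the second value occurs if the three planes which cut the quartic $X$ in two conics contain a common line, the third if four of the six conics have a common point, and the first otherwise.
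\item[$\F_{12}$:] $\delta=1$ if the three tritangent lines of the branch sextic are concurrent, and $\delta=0$ otherwise.
\end{enumerate}
\end{theorem}

The degrees of the relations are found in Section \ref{four}. Those of the generators are given by the next theorem, where $h$ is the class defined in Table \ref{notation}. The families $\F_4$ and $\F_5$ are settled in \cite[Proposition 6.7]{AHL}.

\begin{theorem}\label{gens}
Let $X\in\F_i$ with $i\neq4,5$. A minimal generating set of $R(X)$ consists of the sections defining the $(-2)$-curves, the elements listed in Table \ref{degrees} and, if $i=11$ and four conics have a common point, one element whose degree is ample of square $10$. All its nef degrees lie in the Hilbert basis of the nef cone.
\end{theorem}

Thus the $71$ degrees found in \cite{ACR} for $\F_{14}$ do suffice, and one of them carries two generators. The lists of \cite[Table 6]{ACR} for $\F_7$, $\F_{10}$ and $\F_{12}$ are complete precisely when $\delta=0$.

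We take the $(-2)$-curves and the Hilbert bases from \cite{ACR}, and need no further machine computation. Our method is restriction to a $(-2)$-curve. For generators it sharpens the base locus test of \cite{ACL}. Laface and Li \cite{LL} use a similar restriction, and a similar monoid, for elliptic surfaces of Kodaira dimension one. For relations we adapt the idea of Laface and Velasco \cite{LV} of removing variables one at a time from a Koszul cycle.

\section{Preliminaries}
Let $X$ be a complex Mori dream K3 surface of Picard number $\rho\ge3$. Its nef cone is cut out by the $(-2)$-curves, and $R=R(X)$ is a domain of dimension $\rho+2$. We use the same letter for a curve and its class, and $E$ always denotes a $(-2)$-curve.

\subsection{Linear systems}
By \cite{SD}, a nef class $L$ has $h^1(L)=0$ unless $L=kF$ with $F$ elliptic and $k\geq2$. It is base point free unless $L=kF+\Gamma$ with $\Gamma$ a section of $|F|$, in which case the base locus is $\Gamma$. The class of a reduced connected curve also has $h^1=0$.

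We say that $L$ is \emph{full} on $E$ if $R_L\to H^0(E,L|_E)$ is onto. The next lemma is immediate from $E\cong\pp^1$, and we use it without mention.

\begin{lemma}
\begin{enumerate}
\item If $h^1(L)=0$ and $L\cdot E\ge1$, then $h^1(L+E)=0$.
\item $L$ is full on $E$ if $L\cdot E<0$, or if $h^1(L-E)=0$, or if $L\cdot E\le1$ and $|L|$ has no base point on $E$.
\item If $L,L'$ are full and non-negative on $E$, then $R_LR_{L'}$ maps onto $H^0(E,(L+L')|_E)$.
\end{enumerate}
\end{lemma}

\subsection{Generators}
Fix a minimal homogeneous presentation $R=\cc[T]/I$. Then $I\subset\m^2$, where $\m$ is the ideal of the variables. Let $\mu(D)$ be the number of generators of degree $D$, and $\beta(D)=\dim(I/\m I)_D$ the number of minimal relations. If $\mu(D)=1$, we call the generator $s_D$. Each generator defines an integral curve, so $s_E$ is the only one whose degree is negative on $E$. Let $M_E$ be the monoid generated by the classes of the integral curves disjoint from $E$.

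\begin{lemma}\label{face}
If $D\cdot E<0$, then $\beta(D)=0$, and $\mu(D)=0$ unless $D=E$. If $D\cdot E=0$, then $\mu(D)$ and $\beta(D)$ are the numbers of minimal generators and relations of $\cc[M_E]$ in degree $D$.
\end{lemma}
\begin{proof}
As $s_E$ is a non-zero divisor, dividing by it removes one generator and preserves $\beta$. In $R/(s_E)$ the degrees negative on $E$ contain no monomials, and the degrees in $E^\perp$ involve only generators with degrees in $E^\perp$. Evaluation at a point of $E$ identifies the sum of the latter graded pieces with $\cc[M_E]$.
\end{proof}

\begin{proposition}\label{hilb}
Let $h$ belong to the Hilbert basis $\BNef(X)$ of the nef cone. Assume that, whenever $h\cdot E>0$, we have $h\cdot E\le2$, $h$ is full on $E$, and no nef class has a base point on $E$. Then every nef $D$ with $\mu(D)>0$ lies in $\BNef(X)$. Moreover, if $D-h$ is nef, then $R_D=R_hR_{D-h}+s_ER_{D-E}$ for some $E$.
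\end{proposition}
\begin{proof}
Write $D=jh+N$ with $N$ nef and $j\ge0$ maximal. For some $E$ we have $N\cdot E<h\cdot E\le2$, so $N$ is full on $E$. If $j\geq1$, then $h$ and $D-h$ are full on $E$, which gives the formula. If $j=0$ and $D$ is a sum of two non-zero nef classes, both are full on $E$, so $\mu(D)=0$.
\end{proof}

\subsection{Relations}
Put $\tR=\cc[T]/\m I$, so that $\beta(D)=\dim\tR_D-\dim R_D$. In $\tR$ a \emph{proper} factor of a monomial may be replaced by anything equal to it in $R$. A set $J$ of generators spans ideals $(J)\subset R$ and $\langle J\rangle\subset\tR$. We call $J$ \emph{exact in degree $D$} if $\langle J\rangle_D\to R_D$ is bijective.

A monomial is \emph{long} if it has at least three factors. Since $\m I\subset\m^3$, a long monomial in $\langle J\rangle$ is a combination of long monomials with a factor in $J$. The same inclusion gives the following.

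\begin{lemma}\label{count}
If $J$ is exact in degree $D$ and $\langle J\rangle$ contains all long monomials of degree $D$, then $\beta(D)$ is the number of quadratic monomials of degree $D$ with no factor in $J$. The minimal relations express these monomials as elements of $(J)$.
\end{lemma}

\begin{lemma}\label{three}
Let $J=\{s_E,y,z\}$ be three generators, where $y,z$ have degrees $U,V$ and no common zero on $E$.
\begin{enumerate}
\item If $D-U-V$ is full on $E$, then $\langle J\rangle_D\to R_D$ is injective.
\item If $D-U$ and $D-V$ are full on $E$ and $(D-U-V)\cdot E\ge-1$, then $D$ is full on $E$ and $R_D\subset(J)$.
\end{enumerate}
For a set of at most two generators the map in {\rm(1)} is always injective.
\end{lemma}
\begin{proof}
Suppose $s_Ef_0+yf_1+zf_2=0$ in $R$. On $E$ we have $(f_1,f_2)=(z\phi,-y\phi)$, and $\phi$ lifts to $X$. So in $\tR$ the sum equals $s_Ef$ with $f=0$ in $R$, hence is zero. The case of two generators is the same, as they define distinct integral curves. Item (2) follows from the Koszul sequence of $y,z$ on $E$.
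\end{proof}

We will often use the following consequence of Lemma \ref{face}.
\begin{quote}
$(*)$ Let $zm$ be a long monomial, with $z$ a generator and $\deg m\in E^\perp$. Either $s_E$ divides $m$, or $\deg m$ is reducible in $M_E$ and, modulo $\langle s_E\rangle$ and scalars, $m$ may be replaced by any factorization of $\deg m$ in $M_E$.
\end{quote}

\begin{lemma}\label{toric}
Let $M$ be a pointed affine monoid of rank three with minimal generating set $G$. Suppose that a plane section of its cone has a regular triangulation with vertices in $G$, in which pairwise adjacent vertices span a simplex. Suppose that each triangle either is a basis of the group of $M$, or has index two and the half-sum of its vertices lies in $G$. Then $\cc[M]$ has one minimal relation for each pair in $G$ not contained in a triangle, one for the square of each such half-sum, and no others.
\end{lemma}
\begin{proof}
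Each element of $M$ has a unique \emph{standard} factorization, divisible by none of the quadratic monomials just listed. Weight $G$ by a strictly concave function defining the triangulation, lowered slightly at the half-sums. Replacing a listed monomial by its standard factorization increases the weight, so these replacements generate all relations. Their quadratic parts are independent, so they are minimal.
\end{proof}

\section{K3 surfaces of Picard number four}\label{four}
Let $i\ne4,5$. We use the notation of Table \ref{notation} and the data of \cite[Tables 1--4]{ACR}. In particular, for $i\ne1$ every effective class is a sum of $(-2)$-curves. The class $h$ satisfies the hypotheses of Proposition \ref{hilb}. Indeed $h\cdot E\le2$ always, and $h^0(h)-h^0(h-E)=3$ when $h\cdot E=2$. An elliptic fibration with a section occurs only for $i=8$, where the section is orthogonal to $h$.

\begin{proof}[Proof of Theorem \ref{gens}]
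For $i=1,6,7,10,12$ see Propositions \ref{f1} and \ref{ci}. In the other cases we go through $\BNef(X)$, which is listed in Tables \ref{degrees} and \ref{rest}.

The non-ample classes of Table \ref{rest} are reducible in some $M_E$, so $\mu=0$. Let $N$ be a non-ample class of Table \ref{degrees}, other than $t_l$ for $i=13$. It is orthogonal to a connected union $\Gamma$ of $(-2)$-curves which meets every $(-2)$-curve. A member of $|N|$ disjoint from one component of $\Gamma$ is disjoint from $\Gamma$. Its components are therefore nef, and so it is integral. Hence $\mu(N)=1$. The same holds for $t_0$: the classes $t_0-E_2$ and $t_0-E_4$ are negative on $E_5$ and $E_1$ respectively, so they are not in $M_{E_0}$.

For $i=2,11,13,14$ the reducible members of $|h|$ are the sums of two $(-2)$-curves, and $\mu(h)$ is the codimension of their span. For $i=13$ the three members are independent, because any choice of one component from each contains two disjoint curves.

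Two ample orbits remain. For $i=14$, both $k_0$ and $C_1$ are full on $C_0$, so $\mu(k_0+C_1)=0$. For $i=11$ the class $g$ has degree one on $a_1$. Its decomposable monomials prime to $s_{a_1}$ are
\begin{equation}\label{gmon}
s_{a_2}s_{u_1},\qquad s_{a_3}s_{e_-},\qquad s_{b_3}s_{e_+}.
\end{equation}
Thus $\mu(g)=1$ if $a_1,a_2,a_3,b_3$ have a common point $p$, and $\mu(g)=0$ otherwise.

If four conics pass through $p$, exactly two of them are coplanar and their plane is $T_pX$. So up to symmetry we are in the case just described, and $p\notin b_1\cup b_2$. The three planes then meet only in $p$, since a common line would be tangent at $p$ to both $a_1$ and $a_2$, whereas $a_1\cdot a_2=1$. Hence only one class in the orbit of $g$ carries a generator, and the two special cases of Theorem \ref{main} exclude each other.
\end{proof}

We now compute the relations. By Lemma \ref{face} only nef degrees need to be considered.

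\subsection*{The family $\F_1$}
\begin{proposition}\label{f1}
The ring $R$ is generated by the sections $s_{jk}$ of the curves $C_{jk}$ and a basis $x_0,x_1,x_2$ of $R_h$. There are six minimal relations of degree $2h$, one of each degree $h+C_{jk}$, and no others.
\end{proposition}
\begin{proof}
Let $D=nh+\lambda$ with $\lambda_1\ge\dots\ge\lambda_4$. It is nef if and only if $j=n-\lambda_1+\lambda_4\ge0$, and $D\cdot C_{14}=2j$. So $h$ is the only ample class in $\BNef(X)$. If $j=0$, write $\lambda_1=m_2+m_3$ with $m_l\geq\max(0,-\lambda_l)$, which is possible since $\sum\lambda_l=0$. Then $D=\sum_{l=2,3}\bigl(m_lC_{1l}+(m_l+\lambda_l)C_{l4}\bigr)$. Thus $M_{C_{14}}$ is generated by four curves, with the single relation $C_{12}+C_{24}=C_{13}+C_{34}$. This gives the generators and the non-ample relations. Counting monomials gives $\beta(h)=0$ and $\beta(2h)=12-6$.

Let now $j\geq1$ and $n\ge3$. We claim that $\tR_D\subset\langle s_{14},x_0,x_1,x_2\rangle$. View a monomial in the $s_{kl}$ as a directed multigraph on four vertices. Modulo the $x_l$, a $2$-cycle vanishes, and a path of length two may be \emph{flipped} to the path with the same ends through the fourth vertex. Suppose that no sequence of flips produces a $2$-cycle or the edge $1\to4$. Then there is no walk of length three: a path through four vertices flips to a graph with a $2$-cycle, and a directed triangle can be flipped into one containing $1\to4$. Hence $\lambda_1>0>\lambda_4$, there are edges $1\to a$ and $b\to4$ with $a,b\in\{2,3\}$, and there is no edge $4\to1$.

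We look for a source $k$ and a sink $l$ such that every edge touches one of them. This gives $n\le\lambda_k-\lambda_l$, contradicting $j\geq1$. If there is an edge $c\to1$, take $(k,l)=(c,a)$. An edge leaving $4$ is treated symmetrically. Otherwise take $(1,4)$, unless there is an edge $c\to d$ with $\{c,d\}=\{2,3\}$. In that case an edge $1\to c$ or $d\to4$ would produce $1\to4$ after a flip, so we may take $(c,d)$. This proves the claim.

Therefore $\tR_D/\langle s_{14}\rangle$ is spanned by $m\Sym^jR_h$, with $m$ a monomial of degree $D-jh$ prime to $s_{14}$. The multiples of the conic $s_{14}s_{41}$ vanish in this quotient. Its dimension is thus at most $2j+1=\dim(R/(s_{14}))_D$, and $\beta(D)=0$.
\end{proof}

\subsection*{The families $\F_6$, $\F_7$, $\F_{10}$ and $\F_{12}$}
Here $\bigoplus_nR_{nh}=\cc[x_0,\dots,x_3]/(\Phi)$, where $\Phi$ is a quartic in $\pp^3$ or a sextic in $\pp(1,1,1,3)$. Choose polynomials $F_j,G_1,G_2$ representing $s_{A_j}s_{B_j}$, $\prod s_{A_j}$ and $\prod s_{B_j}$. The following extends the presentations of \cite{ACR} to every member of these families.

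\begin{proposition}\label{ci}
We have
\[
R\cong\cc[x_0,\dots,x_3,y_1,z_1,\dots,y_4,z_4]\big/\bigl(y_jz_j-F_j,\ y_1y_2y_3y_4-G_1,\ z_1z_2z_3z_4-G_2\bigr).
\]
This is a complete intersection with $8+\mu(h)$ minimal generators, where $\mu(h)$ is the codimension in $R_h$ of the span of the linear forms among $F_1,\dots,F_4,G_1,G_2$.
\end{proposition}
\begin{proof}
The classes $h,A_1,A_2,A_3$ are a basis of $\NS(X)$, and $A_j\cdot B_k=0$ for $j\ne k$. Hence a nef class orthogonal to $B_4$ lies in $\nn A_1+\nn A_2+\nn A_3$, and $h\cdot B_4$ divides $D\cdot B_4$ for all $D$. The same applies to each of the eight curves. By Lemma \ref{face} and Proposition \ref{hilb}, the displayed ring $R'$ surjects onto $R$, and the number of minimal generators is as stated.

The polynomial $G_1G_2-F_1F_2F_3F_4$ has the degree of $\Phi$ and vanishes on $X$. It is non-zero, since a linear $F_j$ divides neither $G_1$ nor $G_2$. So we may take it as $\Phi$. After inverting $\prod F_j$, the ring $R'$ becomes a Laurent ring in $y_1,y_2,y_3$ over a localization of $\cc[x]/(\Phi)$, hence a domain of dimension $6$. The fibers of ${\rm Spec}\,R'$ over the cone $\Phi=0$ have dimension at most $3$, except over the one-dimensional locus $G_1=G_2=0$, where they have dimension at most $4$. Thus $\dim R'/(\prod F_j)\le5$. It follows that $R'$ is a complete intersection and a domain of dimension $6$, so $R'=R$.
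\end{proof}

\subsection*{The families $\F_3$, $\F_8$ and $\F_9$}
\begin{proposition}
For $i=3$ there are six minimal relations, of degrees $4h$, $4h$ and $2h+U_j$, $1\le j\le4$.
\end{proposition}
\begin{proof}
In $R/(s_{E_0})$ let $y_{jk}$ be the element of degree $v_{jk}$ of $\cc[M_{E_0}]$, so that $y_{13}=y_{24}=s_h^2$. Let $[jk]$ be the determinant of the linear forms cut on $E_0$ by $U_j$ and $U_k$. It is non-zero for consecutive indices modulo $4$, as the curves are then disjoint. We have the six relations
\[
[kl]y_{kl}s_{U_j}-[jl]y_{jl}s_{U_k}+[jk]y_{jk}s_{U_l}=0\quad(j<k<l),\qquad y_{12}y_{34}=y_{23}y_{14}=s_h^4 .
\]
Let $R'$ be the ring in nine variables they define. After inverting $y_{12}$ we can solve for $s_{U_3},s_{U_4},y_{34}$, so $R'[y_{12}^{-1}]$ is a quotient of a five-dimensional domain. Hence $R'\to R/(s_{E_0})$ is an isomorphism outside the four-dimensional locus where all $y_{jk}$ vanish. The ideal of $R'$ has height four and is generated by the submaximal Pfaffians of a $5\times5$ skew matrix, with entries $s_{U_j}$ and $[jk]y_{jk}$, and one more element. A Pfaffian ideal of height three is perfect \cite{BE}, so $R'$ is Cohen--Macaulay and the map is an isomorphism. The six relations have independent quadratic parts, so they are minimal.
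\end{proof}

\begin{proposition}
For $i=8$ there are two minimal relations, of degrees $3h$ and $v+f_1$.
\end{proposition}
\begin{proof}
By Lemma \ref{face}, the seven generators of $R/(s_{f_3})$ satisfy $s_vs_{v'}=s_h^3$ and $s_{f_1}s_v=s_{f_4}s_{v'}$ after rescaling. These equations define a complete intersection of dimension $5$. In it $s_v$ is a non-zero divisor, and inverting $s_v$ gives a domain. So it equals $R/(s_{f_3})$.
\end{proof}

\begin{proposition}
For $i=9$ there are nine minimal relations, of degrees
\[
2t,\quad 2t',\quad t+Q=t'+P,\quad v+Q,\quad v'+P,\quad t+t',\quad t+v',\quad v+t',\quad v+v'.
\]
\end{proposition}
\begin{proof}
The monoid $M_P$ is generated by $e,\bar e,t,v$, with the single relation $2t=v+e+\bar e$, and similarly for $M_Q$. By symmetry it remains to treat nef $D$ with $1\le D\cdot P\le D\cdot Q$. A nef class $N$ with $N\cdot P\le N\cdot Q$ is full on $P$, because $N-(N\cdot P)h$ is nef. So $J=\{s_P,s_U,s_V\}$ is exact in every such degree $D$, by Lemma \ref{three}.

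Consider a long monomial $s_Qm$ of degree $D$. Then $m\in(J)$, unless $D-Q$ is nef and orthogonal to $P$. In that case $m$ has a factor $s_P$, $s_t$ or $s_v$, and $s_Qs_t,s_Qs_v\in(J)$. A long monomial involving no $(-2)$-curve contains one of $s_t,s_v$ and one of $s_{t'},s_{v'}$, whose product lies in $(J,s_Q)$. Thus Lemma \ref{count} applies, and gives the last seven degrees.
\end{proof}

\subsection*{The families $\F_2$, $\F_{11}$ and $\F_{13}$}
The nef cone is a cone over a cube. The six $(-2)$-curves form three opposite pairs $E,E'$, with $E+E'=h$ except that $c+c'=2h$. We call \emph{small} the sections $s_E$ and the generators of degree $h$, and \emph{large} the generators of non-ample nef degree.

\begin{proposition}\label{nonample}
The number of minimal relations of non-ample degree is $34$, $12$, $78$ for $i=2$, $11$, $13$ respectively.
\end{proposition}
\begin{proof}
We apply Lemma \ref{toric}. The triangulations below are regular, since each has no interior vertex or arises from such a triangulation by stellar subdivisions. The indices of the triangles can be read off from the stated identities.

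For $i=11$, the monoid $M_{a_1}$ is generated by the four vertices of a square and its center $u_1$. There are two relations, of degree $2u_1$.

For $i=2$, let a bar exchange $a_j$ with $b_j$, and let a prime exchange $c$ with $c'$. For $M_c$ join the path $v,t,u,\bar t,\bar v$ to $e$ and to $\bar e$. Here $v+u=2t$, $t+\bar t=4u$ and $e+\bar e=2u$, and we get $7$ relations. For $M_{a_1}$ join the path $v,e,q,e',v'$ to $a_2$. Here $v+q=3e+4a_2$ and $e+e'=2q$, and we get $6$ relations. Only the degrees $e+e'$ and $v+v'$ lie on two facets, so the total is $2\cdot7+4\cdot(4+2/2)=34$.

For $i=13$ triangulate $M_{E_0}$ by
\[
(v_0,q_0,q_5),\quad(q_0,q_5,E_2),\quad(q_5,E_2,E_4),\quad(q_0,v_1,E_2),\quad(q_5,v_5,E_4).
\]
Here $2t_0=v_0+q_0+q_5$, $t_0+E_2=2q_0+q_5$, $q_0+E_4=q_5+E_2$, $v_1+E_4=3q_0+3E_2$ and $v_0+v_1=7q_0$. We get $\binom82-14+1=15$ relations. Only the degrees $v_0+v_1$, $v_0+v_5$, $v_1+E_4$, $v_5+E_2$ lie on two facets, so the total is $6\cdot(11+4/2)=78$.
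\end{proof}

\begin{lemma}\label{small}
In $\tR$ every long monomial of ample degree lies in the ideal of the small generators, with the possible exception of the monomials $s_gs_{e_+}^js_{e_-}^k$ when $i=11$ and $\mu(g)=1$.
\end{lemma}
\begin{proof}
Let $\mathfrak p\subset R$ be the ideal of the small generators. If $L-h$ is nef, then $R_L\subset\mathfrak p$ by Proposition \ref{hilb}. This applies to any ample sum of two large degrees, since a large degree is even on $c,c'$ for $i=2$, and divisible by $3$ on every curve for $i=11$.

Take a monomial in the large generators. We may assume that any two of its factors lie on a common facet of the cube. By $(*)$, two opposite vertices of a facet can be replaced by their standard factorization, which involves a $(-2)$-curve or no vertex. So we may assume that there is no such pair. We check that all factors then lie on one facet, contradicting ampleness. This is clear if some factor is interior to a facet, or if all are vertices. Otherwise there is a factor of type $q$, interior to an edge $E^\perp\cap G^\perp$. A factor in $E^\perp\setminus G^\perp$ and a factor in $G^\perp\setminus E^\perp$ would then share no facet or be opposite vertices of one.

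Finally consider a factor of degree $L=g+N$, where $N=g$ or $N\neq e_\pm$ is a large degree. Either $L-h$ is nef or, say, $L\cdot a_1=1$ and $L\cdot a_2\ge4$. In the second case $R_L\subset(s_{a_1},s_{a_2},s_{b_2})$ by Lemma \ref{three}.
\end{proof}

A \emph{triple} $\sigma$ is a choice of one curve from each opposite pair. It is a \emph{chain}, a \emph{triangle} (a fiber of type $\tilde A_2$), or, only for $i=13$, three disjoint curves. It is \emph{concurrent} if its curves have a common point. Put
\[
Z=\sum_{E\in\sigma}E,\qquad J_\sigma=\{s_E:E\in\sigma\},\qquad \Sigma_\sigma=\Bigl\{nh+\sum_{E\in\sigma}m_EE:\ n,m_E\in\nn\Bigr\},
\]
where $0\in\nn$. The classes $h$ and $E\in\sigma$ are a basis of $\NS(X)$, and every effective class lies in some $\Sigma_\sigma$. A class $L\in\Sigma_\sigma$ is non-negative on the curves outside $\sigma$. Subtracting from $L$ such a curve, or $h$, gives a class which is in $\Sigma_\sigma$ or is not effective.

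We call $L\in\Sigma_\sigma$ \emph{interior} if all $m_E>0$. We call it \emph{marginal} if it is nef and orthogonal to a curve of $\sigma$ which meets the other two. The \emph{special} classes are $h$, $2h$ and, for $i=2$, also $3h$, $2h+c$, $2h+c'$.

\begin{lemma}\label{van}
Let $L\in\Sigma_\sigma$ be non-marginal, and interior if the curves of $\sigma$ are disjoint. Exclude $L=h$ if $i\neq13$, and $L=2h$ if $i=2$.
\begin{enumerate}
\item If $\sigma$ is not concurrent, then $R_L\subset(J_\sigma)$. If moreover $L$ is ample and not special, then $J_\sigma$ is exact in degree $L$.
\item If $\sigma$ is a triangle and $L$ is ample, then $h^1(L-E-G)=0$ for all distinct $E,G\in\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $L$ is not nef, a curve of $\sigma$ is fixed in $|L|$. So let $L$ be nef. Then $(L-Z)\cdot E\ge1$ for all $E\in\sigma$. If $h^1(L-Z)=0$, then also $h^1(L-Z+E)=0$, and Lemma \ref{three} gives all assertions. This vanishing holds if $L-Z$ is nef, because an equality $L-Z=kF$ with $F$ elliptic would give $m_E=1-k$ for some $E$.

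Suppose then that $(L-Z)\cdot E'<0$ with $E\in\sigma$. We have $m_E=0$: otherwise $n=0$, or $L=h+m_EE$ with $h\cdot E=1$, and such classes are marginal or not nef. Let $m,m'$ be the other two coefficients. The inequality reads:
\begin{itemize}
\item for $i=11$: $2n+m+m'\le5$;
\item for $i=13$: $n\le2$ if $E$ is the middle of the chain, and $n+m_G\le3$ if $E,G$ are its ends;
\item for $i=2$, with $c\in\sigma$: $2n+m+m'\le7$ if $E=c$, and otherwise $n+m+m'\le4$ for a chain and $n+m_c\le3$ for a triangle.
\end{itemize}
As $L$ is nef and not marginal, each of these forces $m,m'\le1$. Hence $L-Z=n_0h+\sum_{m_G=0}G'$ for some $n_0\in\zz$. This is the class of a reduced connected curve, unless $n_0<0$, or $n_0=0$ and the sum is disconnected. The remaining classes are as follows.

For $i=13$ they are $h$ and $2h$, and we have $R_h\subset(J_\sigma)$, $R_{2h}=R_h^2$. For $i=11$ and $L=2h$, and for $i=2$ and $L=3h$, each $L-E-G$ is the class of a reduced connected curve, so Lemma \ref{three}(2) applies. The last case is $i=2$, $\sigma$ a chain and $L=2h+G$ with $G\in\sigma$. Here $h^1(2h-E)=0$ for all $E$, so Lemma \ref{three}(2) applies on $G$.
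\end{proof}

\begin{proposition}\label{rule}
Let $D$ be ample and not special, and let $D\in\Sigma_\sigma$ with $\sigma$ not concurrent. Take $\sigma$ to be a chain if possible. Then $\beta(D)$ is the number of quadratic monomials of degree $D$ with no factor in $J_\sigma$.
\end{proposition}
\begin{proof}
If the curves of $\sigma$ are disjoint, then $D$ is interior, by the choice of $\sigma$. The exceptional monomials of Lemma \ref{small} occur only for concurrent triples. By Lemmas \ref{count}, \ref{small} and \ref{van}, it suffices to show that a long monomial $zm$, with $z\notin J_\sigma$ small, lies in $\langle J_\sigma\rangle$. The class $L=\deg m$ is in $\Sigma_\sigma$. By Lemma \ref{van} we may assume that $L$ is marginal, and we apply $(*)$. We are done if some factorization of $L$ contains a degree $N$ such that Lemma \ref{van}(1) applies to $N+\deg z$.

For $i=11$, the class $L$ is a sum of at least two large degrees, so $L\cdot E'\ge6$ for $E\in\sigma$. Thus $L-Z$ is nef, and $N=Z$ works.

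For $i=13$, say $\sigma=\{E_5,E_0,E_1\}$. Since $D\cdot E_0>0$ we have $z=s_{E_3}$. The standard factorization of $L$ contains one of $v_0,t_0,q_0,q_5$, as otherwise the nef class $L$ would be a multiple of $v_1$ or $v_5$, which are not in $\Sigma_\sigma$. Any of these four degrees works.

For $i=2$ and $\sigma=\{a_1,c,a_2\}$, the form $m_{a_1}+m_{a_2}$ is positive on only two generators of $M_c$, namely $t$ and $v$. Both work. If neither occurs, then $L\in\nn u$ and $\deg z\in\{h,c'\}$, and $N=u$ works.

Finally let $i=2$ and $\sigma=\{a_1,b_2,c\}$. By the choice of $\sigma$, both $D$ and $L$ have $m_{a_1},m_{b_2}>0$. So $L-e$ is nef if $m_c(L)>0$, and $L-q$ is nef if $m_c(L)=0$. Let $N=e$ or $N=q$ accordingly. If $m_c(D)=0<m_c(L)$, then $z=s_{c'}$ and $N$ works. Otherwise $D-N$ is an ample class of $\Sigma_\sigma$, and we show that all long monomials of degree $D$ divisible by $s_N$ are in $\langle J_\sigma\rangle$. If $D-N\neq h,2h$, this is Lemma \ref{van}. If $D-N=2h$, use $R_{2h}=R_h^2$ and $s_NR_h\subset(J_\sigma)$. If $D-N=h$, the decomposable elements of $R_h$ lie in $(J_\sigma)$.
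\end{proof}

\begin{proposition}\label{conc}
Let $\sigma=\{U,V,W\}$ be concurrent, and let $D\in\Sigma_\sigma$ be ample and interior. If $D=Z+h$, then $\beta(D)=1$. Otherwise $\beta(D)$ is the number of quadratic monomials of degree $D$ with no factor in $J=J_\sigma\cup\{s_Z\}$.
\end{proposition}
\begin{proof}
Subtracting multiples of $h$ as in Proposition \ref{hilb}, we see that every nef class of $\Sigma_\sigma$ is full on some curve of $\sigma$. As $s_Z$ has no zero on these curves, $R_L\subset(J)$ for all interior $L$. This applies to $D$ and to $D-\deg z$ for small $z\notin J$. By Lemma \ref{small}, all long monomials of degree $D$ lie in $\langle J\rangle$.

If Lemma \ref{van}(2) applies to $D-Z$, then $R_{D-V},R_{D-W}\subset(s_U,s_Z)$. So $\langle J\rangle_D=\langle s_U,s_Z\rangle_D$, and $J$ is exact in degree $D$. Let $i=2$, $\sigma=\{a_1,b_2,c\}$ and $D=Z+2h$. The argument still works for $V=b_2$. For $W=c$ we use $R_{D-c}=R_{q+h}\subset(s_U,s_q)$ and $s_cs_q\in R_{Z+h}\subset(s_U,s_Z)$.

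Let $D=Z+h$ and $U=a_1$. Then $\{s_U,s_Z\}$ is exact, so $\beta(D)=\dim(\tR/\langle s_U,s_Z\rangle)_D$. For $i=2$ the only monomial left is $s_cs_q$. For $i=11$ and $Z=e_+$ those left are $s_{a_2}s_{a_3}s_{u_1}$, $s_{a_3}^2s_{e_-}$, $s_{a_2}^2s_{a_1+b_2+a_3}$ and, if $\mu(g)=1$, also $s_{a_3}s_g$. Only the relations of degrees $D-a_2$ and $D-a_3$ intervene, and they can be read off from \eqref{gmon}. They make the first three monomials proportional, and kill them exactly when $\mu(g)=1$.
\end{proof}

Two triples which differ in one curve are both concurrent only if four curves share a point. For $i=2$ such a point would lie on $c\cap c'$, so it would be fixed by the covering involution and lie on all of $a_1,a_2,b_1,b_2$. This is impossible. Hence the only ample, non-special degrees not yet treated occur for $i=11$ and $\mu(g)=1$, and lie in the set $\Omega=g+\nn h+\nn a_1+\nn a_2$.

\begin{proposition}\label{wall}
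Let $i=11$ and $\mu(g)=1$. Then $\beta(g)=2$. For any other ample $D\in\Omega$, $\beta(D)$ is the number of quadratic monomials of degree $D$ with no factor in $J=\{s_{a_1},s_{a_2},s_g\}$, increased by one if $D\in\{2g,g+u_1,g+u_2\}$.
\end{proposition}
\begin{proof}
The first claim follows from \eqref{gmon}. Let $p$ be the common point of the four conics, so that $s_g(p)\ne0$. Write $D=nh+m_1a_1+m_2a_2$, say with $m_1\ge m_2$. A nef class is full on any conic on which its degree is minimal. Hence $D-a_2$ and $D-g$ are full on $a_1$, and $R_D\subset(J)$. The class $D-g-a_2$ is also full on $a_1$ if $m_1\ge2$, for the same reason or because it is negative on $a_1$. If $m_1=1$ it equals $(n-2)h+b_2$, which is full for $n\ge3$. If $D=g+h$, the coefficient of $s_g$ in a relation lying in $\langle J\rangle$ vanishes at $p$, so it is a combination of the $s_{a_j}s_{b_j}$. Since $s_gs_{a_3}\in(s_{a_1},s_{a_2})$, the relation lies in $\langle s_{a_1},s_{a_2}\rangle$. Thus $J$ is exact in all cases.

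Let $zm$ be a long monomial of degree $D$ with $z\notin J$ small. If $z=s_{a_3}$, then $m\in(s_{a_1},s_{e_-})$ because $D-g$ is full on $a_1$, and $s_{a_3}s_{e_-}\in(s_{a_1},s_{a_2})$. The case $z=s_{b_3}$ is symmetric. Otherwise $L=\deg m\in\Omega$, so $m\in(J)$ unless $L$ is nef and not ample. In that case the coefficients of $a_1,a_2$ in $L$ are at least $2$, and $L-e_+-e_-$ is nef. By $(*)$ we may assume that $zs_{e_+}s_{e_-}$ divides the monomial.

This cubic has degree $2g$, $g+u_1$ or $g+u_2$, so it lies in $(J)$. We conclude as in Lemma \ref{count}, except that in these three degrees we also need the relation expressing the cubic in $(J)$. As the cubic does not vanish at $p$, that relation contains $s_g^2$ or $s_gs_{u_j}$. Its quadratic part is thus independent of the others, and it is minimal.
\end{proof}

\begin{proposition}
For $i=2,11,13$ the number of minimal relations is as in Theorem \ref{main}.
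\end{proposition}
\begin{proof}
In the special degrees we count monomials. We have $\beta(h)=0$, except that $\beta(h)=1$ when $i=11$ and the three planes contain a line. Besides $\Sym^2R_h=R_{2h}$, the degree $2h$ contains $s_cs_{c'}$ for $i=2$, the six monomials of type $s_{b_1}s_{u_1}$ for $i=11$, and nothing for $i=13$.

For $i=2$ the only relation with $D\cdot h\le5$ is the one of degree $2h$. So $\tR_{3h}$ is the direct sum of $\Sym^3R_h$ and the span of two monomials of type $s_us_{c'}$ and two of type $s_qs_{b_1}s_{a_2}$. Likewise $\tR_{2h+c}$ is the direct sum of $s_c\Sym^2R_h$, $s_uR_h$ and the span of two monomials of type $s_es_{b_1}s_{a_2}$. Hence $\beta(3h)=14-11=3$ and $\beta(2h+c)=11-9=2$.

Leaving aside the two special cases of $\F_{11}$, Propositions \ref{nonample}, \ref{rule} and \ref{conc} give:
\[
\begin{array}{c|ccccc|c}
i&\text{non-ample}&\text{special}&\text{large}\cdot\text{large}&\text{degree }h\cdot\text{large}&\text{curve}\cdot\text{large}&\text{total}\\\hline
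2&34&8&120-66&14&26&136\\
11&12&6&91-48&14&12&87\\
13&78&0&153-72&0&6&165
\end{array}
\]
The column ``large $\cdot$ large'' counts the pairs of large generators, minus those on a common facet. The column ``curve $\cdot$ large'' counts the orbits of $t+c'$, $v+c'$, $t+b_1$, $v+b_1$, $e+c'$ (of sizes $4,4,8,8,2$) for $i=2$, the orbit of $g$ for $i=11$, and that of $t_0+E_3$ for $i=13$.

Let $i=11$ and suppose that the planes contain a line. Two non-coplanar conics meet on this line, at a point which lies on exactly one conic of the third plane. So four of the eight triples are concurrent. The second generator of degree $h$ gives one more relation for each large generator other than these four $s_Z$. With $\beta(h)=1$, the total is $87+10+1=98$.

Suppose instead that $\mu(g)=1$. Proposition \ref{wall} adds $1+3$ relations. Outside $\Omega$ we must add the products of $s_g$ with $s_{b_1}$, $s_{b_2}$ and the ten large generators of degree other than $e_\pm,u_1,u_2$. The total is $87+4+12=103$.
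\end{proof}

\subsection*{The family $\F_{14}$}
Write $D=ah+bk+\lambda$ with $\lambda\in\zz r_0+\zz r_1$. The $r_l$ are the roots of a positive definite $A_2$ lattice for the form $(\lambda,\lambda')=-\frac12\lambda\cdot\lambda'$. With $d=D\cdot h=2a+5b$ we have
\[
D\cdot S=a,\qquad D\cdot S'=a+5b,\qquad D\cdot C_l=d-2(\lambda,r_l).
\]
By symmetry we consider only classes with $b\ge0$. Such a class is nef if and only if $a\ge0$ and $d\ge2\|\lambda\|$, where $\|\lambda\|=\max_l(\lambda,r_l)$. Put $s_l=s_{C_l}$, and let $x_1,x_2$ be the generators of degree $h$.

\begin{proposition}
For $i=14$ there are $2149$ minimal relations.
\end{proposition}
\begin{proof}
\emph{Step 1: $a=0$.} Put $u'=2k+r_0+2r_1$ and $\bar u=2k+2r_0+r_5$. Triangulate $M_S$ by the rotations of
\[
(k,k_0,k_1),\quad(k_0,k_1,u),\quad(k_1,u,u'),\quad(k_0,u,\bar u),\quad(u,u',v).
\]
The first four triangles are bases, and the last has index two with $2t=u+u'+v$. The piecewise linear function equal to $1$ on the vertices is concave, because
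\[
k+u=2k_0+k_1,\qquad \bar u+k_1=3k_0,\qquad 2k_0+v=3u+u'.
\]
The triangulation is a pulling refinement of its domains of linearity, hence is regular. It has $54$ edges, and pairwise adjacent vertices span a triangle. Lemma \ref{toric} gives $\binom{31}2-(54+18)+6=399$ relations.

\emph{Step 2: restriction to $S$.} Let $\Lambda=\nn r_0+\nn r_1$ and $J=\{s_S,s_0,s_1\}$. For $\lambda\in\Lambda$ and $l=0,1$ one has
\begin{equation}\label{norm}
\|\lambda-r_l\|\le\max(\|\lambda\|-1,2),\qquad \|\lambda-w\|\le\max(\|\lambda\|-2,2)\ \text{ if }\lambda\ne0.
\end{equation}
So if $L$ is nef with $\lambda\in\Lambda$, $a\ge1$ and $d\ge6$, then $L-C_0$ and $L-C_1$ are nef. The nef classes with $a\ge1$ and $d\le5$ are $h$, $2h$ and $2h+r_l$. They are full on $S$, the last one because $2h+r_0=h+C_0=C_1+C_5$. Lemma \ref{three}(2) and induction on $a$ show that every nef class with $b\geq0$ is full on $S$. They also give:
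\begin{quote}
$(**)$ If $L$ has $b\geq0$, $\lambda\in\Lambda$, $d\ge5$ and $L\notin M_S$, then $R_L\subset(J)$.
\end{quote}
Indeed, if such an $L$ is not nef, it is negative on $S$, $C_0$ or $C_1$.

\emph{Step 3: $a\geq1$ and $d\ge7$.} A monomial of degree $D$ in the non-ample nef generators has a factor from $M_S$ and one from $M_{S'}$. By $(**)$ their product lies in the ideal of the $(-2)$-curves. So in Lemma \ref{count} it is enough to consider long monomials $zm$, where $z$ is $x_1$, $x_2$ or the section of a $(-2)$-curve. Put $L=\deg m$.

Suppose $\lambda\ne0$. After a rotation, $\lambda\in r_0+\Lambda$. By \eqref{norm}, $D-C_0-C_1$ is nef or negative on $S$, so $J$ is exact in degree $D$. Let $z\notin J$ and $z\neq s_2$. Then $\lambda(L)\in\Lambda$, so by $(**)$ we may assume $L\in M_S$. The standard factorization of $L$ either has a factor $N$ with $\lambda(N)\in w+\Lambda$, or involves only $k,k_0,k_1$. In the basis $r_0,r_1$, a root has at most one negative coordinate, equal to $-1$. So in both cases some factor $N$ satisfies $\lambda(N+\deg z)\in\Lambda$, and $zs_N\in(J)$ by $(**)$.

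The same argument applies to $z=s_2$, unless $\lambda\in\nn r_0$. In that case it applies in the sector $\nn r_5+\nn r_0$ and puts $zm$ in $\langle s_S,s_5,s_0\rangle$, and $s_5$ has already been treated. So Lemma \ref{count} applies with $J$.

Suppose $\lambda=0$, and put $J_0=\{s_S,x_1,x_2\}$. By Step 2, $J_0$ is exact in degree $D$, and $R_L\subset(J_0)$ if $L-h$ is nef or $L\cdot S<0$. This covers all cases except $z=s_l$ with $a=1$, and $z=s_{S'}$ with $a=3$. There $L\in M_S$ has the factor $N=k-r_l$ or $N=k$ respectively, and $zs_N\in(J_0)$. So Lemma \ref{count} applies with $J_0$.

We count the resulting quadratic monomials.
\begin{itemize}
\item There are $31^2=961$ products of a generator of $M_S$ and a generator of $M_{S'}$.
\item There are $24$ products $s_{S'}s_N$ with $N\in M_S$ and $d\ge7$, namely those with $N$ of type $u$, $t$ or $v$.
\item There are $31\cdot8$ products of $s_N$, $N\in M_S$, with some $x_j$ or $s_l$. We discard the two $x_js_k$. We discard $s_0s_N$ when $\lambda(N)+r_0\in r_5+\nn r_5+\nn r_1$. This holds for the $12$ generators with $\lambda(N)\in\nn r_5+\nn r_1$, and for those with $\lambda(N)=r_4$ or $r_4+2r_5$. After the same discards for each $s_l$, there remain $248-2-6\cdot14=162$.
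\end{itemize}
The last two items are doubled by the symmetry exchanging $S$ and $S'$.

\emph{Step 4: $a\ge1$ and $d\le6$.} We list the monomials, modulo multiples of the three relations $s_ls_{l+3}\in\Sym^2R_h$ when $d=6$. Here $k'=2h+S'$.
\[
\begin{array}{c|l|c}
D&\tR_D&\beta(D)\\\hline
h&R_h&0\\
2h&\Sym^2R_h,\ s_0s_3,\ s_1s_4,\ s_2s_5&9-6\\
2h+r_0&s_0R_h,\ s_1s_5&4-4\\
3h&\Sym^3R_h,\ s_0s_2s_4,\ s_1s_3s_5,\ s_{S'}s_k,\ s_Ss_{k'}&14-11\\
3h+r_0&s_0\Sym^2R_h,\ s_1s_5R_h,\ s_{S'}s_{k+r_0},\ s_Ss_{k'+r_0}&11-9\\
3h+w&s_0s_1R_h,\ s_0^2s_2,\ s_1^2s_5&5-5
\end{array}
\]
This gives $3+3+6\cdot2=18$ relations. The total is $2\cdot399+961+2\cdot(24+162)+18=2149$.
\end{proof}

\subsection*{The special members}
The next proposition completes the proof of Theorem \ref{main}. We use the following case of the theorem of Ravindra and Srinivas \cite[Theorem 1]{RS}. Let $Y\subset\pp^N$ be a normal threefold with a resolution $\pi\colon\tilde Y\to Y$. If $(\pi_*K_{\tilde Y})(1)$ is globally generated, then $\Cl(Y)\cong\Cl(X)$ for a very general hyperplane section $X$.

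\begin{proposition}
All the cases listed for $\F_7$, $\F_{10}$, $\F_{11}$ and $\F_{12}$ occur.
\end{proposition}
\begin{proof}
We take $X=\{F+G\ell=0\}$ in $\pp=\pp^3$ or $\pp(1,1,1,3)$, with $\ell$ very general of degree $\deg F-\deg G$. For $i=7,10,12$ let $F=F_1F_2F_3F_4$ and $G=G_1$, with the degrees of Proposition \ref{ci}, general subject to the required linear dependence.

For $i=11$ let $G$ be the product of three planes. We prescribe $F$ on each plane as a product of two smooth conics. When $G=x_1x_2x_3$ it suffices that these products agree on the axes, and we set $x_0=1$. For the first case, take $\prod_{j=1}^4(1+j\tau)$ on each axis, with coordinate $\tau$. Split it into two quadratics in different ways in the two planes through that axis, and take general conics with these restrictions. For the third case take
\begin{gather*}
(x_2^2+x_3+x_3^2)\bigl((1+2x_3)(1+3x_3)-x_2^2\bigr),\qquad(x_1^2+x_3+2x_3^2)\bigl((1+x_3)(1+3x_3)-x_1^2\bigr),\\
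(x_1+x_2)^2-(x_1^2+x_2^2)^2 .
\end{gather*}
For the second case let $G=x_1x_2(x_1-x_2)$ and $\tau=x_1+x_2$, and let $L_0,\dots,L_3$ be general linear forms in $x_0,x_3$. On the $j$-th plane take $(L_0L_j+\tau^2)(L_kL_l+\tau^2)$, where $\{j,k,l\}=\{1,2,3\}$. Such an $F$ exists because a quadratic form in $x_1,x_2$ can be prescribed on the three planes.

In each case the curve $F=G=0$ is reduced, and $F$ is smooth at those of its points where $G$ is singular. So $X$ is a smooth K3 surface by Bertini's theorem. It is a very general member of the very ample anticanonical system of the threefold $Y=\{F+G\xi=0\}$, where $\xi$ is a new variable of weight $\deg\ell$. This threefold is rational. It is normal, being Cohen--Macaulay with isolated singularities.

Since $H^1(K_{\tilde Y})=0$, the $2$-form of $X$ lifts to a section of $(\pi_*K_{\tilde Y})(1)\subset\mathcal O_Y$, so this sheaf is $\mathcal O_Y$. Thus $\NS(X)\cong\Cl(Y)$. As $Y\setminus\{G=0\}\cong\pp\setminus\{G=0\}$, the lattice $\NS(X)$ is generated by $h$ and the components of $F=G=0$. They have the intersection numbers of the curves $A_j$, respectively $a_j,b_j$, of Table \ref{notation}. Hence $\NS(X)\cong V_i$.
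\end{proof}

\section{Tables}
We write $f_j$ and $\BNef[j]$ for the $j$-th entries of the lists of $(-2)$-curves and of the nef Hilbert basis in \cite[Tables 1--3]{ACR}. In Tables \ref{degrees} and \ref{rest} a class stands for its orbit under the isometries preserving the nef cone, and the size of the orbit is given in parentheses. For the families in Table \ref{rest}, the orbits in the two tables together make up $\BNef(X)$.

\begin{table}[ht]\small\renewcommand{\arraystretch}{1.25}
\caption{Notation. For $i=13,14$ the index $l$ is taken modulo $6$.}\label{notation}
\begin{tabular}{|c|p{13cm}|}\hline
1&$\NS(X)=\zz h\oplus\{\lambda\in\zz^4:\sum\lambda_j=0\}$, with $h=\BNef[4]$, $h^2=2$, $\lambda^2=-2\sum\lambda_j^2$. The curves are $C_{jk}=h+\epsilon_j-\epsilon_k$, where $\epsilon_j$ is the standard basis.\\\hline
2&$(a_1,a_2,b_1,b_2,c,c')=(f_2,f_6,f_5,f_4,f_1,f_3)$, $h=a_j+b_j$, $u=h+c$, $q=h+a_1+b_2$, $e=a_1+b_2+c$, $t=h+a_1+a_2+2c$, $v=h+2a_1+2a_2+3c$.\\\hline
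3&$(E_0,U_1,\dots,U_4)=(f_5,f_1,f_2,f_4,f_3)$, $h=E_0+U_1+U_3$, $v_{jk}=h+E_0+U_j+U_k$.\\\hline
6&$(A_j)=(f_1,f_2,f_3,f_5)$, $(B_j)=(f_6,f_4,f_8,f_7)$, $h=A_3+B_3$.\\\hline
7&$(A_j)=(f_1,f_2,f_3,f_6)$, $(B_j)=(f_8,f_4,f_5,f_7)$, $h=A_j+B_j$.\\\hline
8&$(v,v',h,e)=(\BNef[1],\BNef[2],\BNef[3],\BNef[5])$.\\\hline
9&$(P,Q,U,V)=(f_1,f_4,f_2,f_3)$, $h=P+Q+U+V$, $e=h-V$, $\bar e=h-U$, $t=2h+P$, $t'=2h+Q$, $v=3h+P-Q$, $v'=3h+Q-P$.\\\hline
10&$A_j=f_j$, $h=\sum A_j$, and $B_j\in|h-A_j|$ is smooth.\\\hline
11&$(a_j)=(f_1,f_2,f_3)$, $(b_j)=(f_5,f_4,f_6)$, $h=a_j+b_j$, $u_j=h+a_j$, $e_+=a_1+a_2+a_3$, $e_-=a_1+a_2+b_3$, $g=h+a_1+a_2$.\\\hline
12&$(A_1,A_2,A_3)=(f_1,f_4,f_6)$, $(B_1,B_2,B_3)=(f_2,f_3,f_5)$, $h=A_1+B_1$. The curves $A_4\in|B_1+B_2+B_3|$ and $B_4\in|A_1+A_2+A_3|$ are smooth.\\\hline
13&$(E_0,\dots,E_5)=(f_1,f_4,f_3,f_2,f_6,f_5)$, $h=E_l+E_{l+3}$, $q_l=h+E_l+E_{l+1}$, $t_l=2h+2E_{l-1}+3E_l+2E_{l+1}$, $v_l=2h+3E_{l-1}+4E_l+3E_{l+1}$.\\\hline
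14&$(S,S')=(f_6,f_7)$, $(C_0,\dots,C_5)=(f_2,f_5,f_3,f_8,f_4,f_1)$, $h=S+S'$, $r_l=C_l-h$, $w=r_0+r_1$, $k=2h+S$, $k_l=k+r_l$, $u=2k+2r_0+r_1$, $t=5k+4w$, $v=6k+5w$.\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]\small\renewcommand{\arraystretch}{1.2}
\caption{Generators of nef degree, apart from $s_g$.}\label{degrees}
\begin{tabular}{|c|l|l|}\hline
$i$&Non-ample degrees, one generator each&Generators of degree $h$, if $h$ is ample\\\hline
1&none&$3$\\
2&$u\,(2),\ q\,(2),\ e\,(4),\ t\,(4),\ v\,(4)$&$1$\\
3&$h\,(1),\ v_{12}\,(4)$&\\
6&none&$1$\\
7&none&$\delta$\\
8&$h\,(1),\ e\,(1),\ v\,(2)$&\\
9&$e\,(2),\ t\,(2),\ v\,(2)$&\\
10&$B_1\,(4)$&$\delta$\\
11&$u_1\,(6),\ e_+\,(8)$&$2$ if the planes contain a line, else $1$\\
12&$A_4\,(2)$&$\delta$\\
13&$q_0\,(6),\ t_0\,(6),\ v_0\,(6)$&$0$\\
14&$k\,(2),\ k_0\,(12),\ u\,(24),\ t\,(12),\ v\,(12)$&$2$\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]\small\renewcommand{\arraystretch}{1.2}
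\caption{The rest of the Hilbert basis of the nef cone.}\label{rest}
\begin{tabular}{|c|l|c|l|}\hline
$i$&Non-ample classes, decomposed in $M_E$&$E$&Ample classes\\\hline
2&$q+a_2\,(4),\ q+2a_2\,(2),\ e+a_2\,(8),\ e+2a_2\,(4)$&$a_1$&$h$\\
3&$U_1+U_3\,(1),\ v_{12}+U_3\,(4)$&$U_2$&\\
8&$2e+f_3\,(1)$&$f_1$&\\
9&$e+V\,(1)$&$U$&\\
11&none&&$h,\ g\,(12)$\\
13&$q_0+E_2\,(6),\ q_0+E_4\,(6),\ q_0+E_2+E_4\,(6),\ q_0+E_2+2E_4\,(2)$&$E_0$&$h$\\
14&$C_1+C_5\,(6),\ 2C_1+C_5\,(6),\ u+C_1\,(12),\ u+C_5\,(12)$&$C_0$&$h,\ k_0+C_1\,(12)$\\\hline
\end{tabular}
\end{table}

\clearpage
\begin{thebibliography}{ACR}
\bibitem[ACL]{ACL} M. Artebani, C. Correa Deisler, A. Laface, \emph{Cox rings of K3 surfaces of Picard number three}, arXiv:1909.01267.
\bibitem[ACR]{ACR} M. Artebani, C. Correa Deisler, X. Roulleau, \emph{Mori dream K3 surfaces of Picard number four: projective models and Cox rings}, arXiv:2011.00475.
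\bibitem[AHL]{AHL} M. Artebani, J. Hausen, A. Laface, \emph{On Cox rings of K3 surfaces}, Compos. Math. 146 (2010), 964--998.
\bibitem[BE]{BE} D. Buchsbaum, D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), 447--485.
\bibitem[LL]{LL} A. Laface, S. Li, \emph{Cox rings of Jacobian elliptic surfaces of Kodaira dimension one}, arXiv:2611.24570.
\bibitem[LV]{LV} A. Laface, M. Velasco, \emph{Picard-graded Betti numbers and the defining ideals of Cox rings}, arXiv:0707.3251.
\bibitem[RS]{RS} G. V. Ravindra, V. Srinivas, \emph{The Noether--Lefschetz theorem for the divisor class group}, J. Algebra 322 (2009), 3373--3391.
\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974), 602--639.
\bibitem[V]{V} \`E. B. Vinberg, \emph{Classification of 2-reflective hyperbolic lattices of rank 4}, Trans. Moscow Math. Soc. (2007), 39--66.
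\end{thebibliography}
\end{document}
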